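\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}

\title{The mean-field scaling window by first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{G_n\}$ be a sequence of $d$-regular graphs with $d=d(n)\ge 3$ and $|G_n|=n$. Let $q_t$ be the probability that the non-backtracking random walk, started at a uniform vertex, is back at that vertex after $t$ steps. For transitive graphs, Nachmias proved that if
$$\limsup_n \, n^{1/3}\sum_{t\le n^{1/3}} t\,q_t<\infty,$$
then bond percolation with $p=\frac{1+O(n^{-1/3})}{d-1}$ has a largest component of order $n^{2/3}$. We give a short, self-contained proof that uses only first moments. It does not need transitivity, and it gives polynomial bounds on both tails.
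\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a finite simple graph $G$ and $p\in[0,1]$, declare each edge \emph{open} with probability $p$, independently, and let $G_p$ be the spanning subgraph of open edges. We write $\C(v)$ for the component of $v$ in $G_p$ and $\C_1$ for a largest component. On the complete graph, $|\C_1|$ has order $n^{2/3}$ throughout the \emph{scaling window} $p=(1+O(n^{-1/3}))/n$, by the work of Erd\H{o}s and R\'enyi \cite{ER}, Bollob\'as \cite{B} and {\L}uczak \cite{Lu}. Random $d$-regular graphs have such a window around $1/(d-1)$, see \cite{NP1}.

Nachmias \cite{N} found a condition on the non-backtracking random walk under which a deterministic transitive graph behaves in the same way. He verified it for expanders of large girth, among them the Ramanujan graphs of \cite{LPS}, and for products of two or three complete graphs. The purpose of this paper is to give a simpler proof of his theorem.

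\subsection{The scaling window}
Let $\p^t(v,v)$ be the probability that the non-backtracking random walk from $v$ is at $v$ after $t$ steps. For a regular graph on $n$ vertices, put
$$q_t=\frac1n\sum_v \p^t(v,v).$$
If the graph is transitive, then $q_t=\p^t(v,v)$ for every $v$. The following statement therefore contains Theorem 1 of \cite{N}.

\begin{theorem}\label{main}
Let $G_n$ be a $d(n)$-regular graph on $n$ vertices, with $d(n)\ge3$, and suppose that
\begin{equation}\label{cond}
\limsup_n\, n^{1/3}\sum_{1\le t\le n^{1/3}} t\,q_t<\infty .
\end{equation}
Fix $\lambda\in\mathbb R$ and let $p=\frac{1+\lambda n^{-1/3}}{d(n)-1}$. There is $A_0<\infty$ such that for all $A\ge A_0$ and all $n$ (for which $p\in[0,1]$),
$$\prob\Big(|\C_1|<\frac{n^{2/3}}{A}\Big)\le \frac{2^{48}}{A^{3/2}},\qquad
\prob\big(|\C_1|>An^{2/3}\big)\le \frac{8}{A^{3/2}}+\frac{16|\lambda|}{A}.$$
In particular, for every $\eps>0$ there is $A<\infty$ such that for all $n$,
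$$\prob\big(A^{-1}n^{2/3}\le|\C_1|\le An^{2/3}\big)\ge1-\eps .$$
\end{theorem}

The main point is the lower bound on $|\C_1|$. We obtain it by taking $r$ to be a small multiple of $n^{1/3}$ in the next theorem, which concerns a single graph. No constant has been optimized.

\begin{theorem}\label{single}
Let $G$ be a $d$-regular graph on $n$ vertices, with $d\ge3$, and let $r\ge1$ be an integer such that
\begin{equation}\label{condr}
r\sum_{t=1}^{2r}t\,q_t\le\frac14 .
\end{equation}
If $p\ge\big(1-\frac1{2r}\big)/(d-1)$, then
$$\prob\big(|\C_1|<2^{-12}r^2\big)\le 2^{27}\,\frac{r^3}{n}.$$
\end{theorem}

\subsection{Related results}
The proof in \cite{N} couples a breadth-first search of $G_p$ with percolation on the covering tree, and from this bounds the expected size of spheres in $G_p$ from below. It then applies a conditional second moment argument, once for each sign of $\lambda$, with tree estimates that rest on a theorem of Lyons \cite{Ly}. Finally it explores many balls in succession, each avoiding the earlier ones. The upper bound on $|\C_1|$ holds for all regular graphs and is quoted there from Nachmias and Peres \cite{NP1,NP2}.

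We keep one idea from \cite[Section 4.2]{N}: choose a path at random, and use return probabilities to bound the chance that another open path collides with it. Here this is a single union bound over cycles of $G$. The covering tree coupling, the second moments and the successive explorations are not needed.

Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS} obtain a scaling window from a finite triangle condition. They too pass from the expected component size to the size of $\C_1$, and our Lemma \ref{tree} is a classical branching process estimate, proved by the tree version of their bound on the magnetization. Van der Hofstad and Nachmias \cite{HN} derive the triangle condition from random walk conditions when the degree tends to infinity. H\'enard \cite{He} studies the slightly subcritical phase under a condition similar to \eqref{cond}. The 2018 version of his preprint also bounds from below the expected number of components with size in a given interval, slightly above criticality.

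We claim no novelty for Lemma \ref{many}. It also follows from the van den Berg--Kesten inequality \cite{BK}, applied as in Aizenman's work \cite{A} on the number of spanning clusters. Hutchcroft \cite{Hu} proves a general tightness theorem for the largest component that serves a similar purpose. None of the results mentioned in this section is used below.

\subsection{Proof idea}
When $p\approx 1/(d-1)$, the expected number of open non-backtracking walks of length at most $r$ is about $nr$. By \eqref{condr}, a constant fraction of them are the only short open route between their endpoints, and so they account for distinct connected pairs of vertices. Comparison with a branching process shows that components much larger or much smaller than $r^2$ account for few of these pairs. A component of size about $r^2$ contains about $r^4$ pairs, so the expected number of such components is at least of order $n/r^3$.

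This first moment is enough. In percolation on any graph, the probability of having no large component is at most the reciprocal of the expected number of large components.

\subsection{Organization}
Section \ref{pre} fixes notation and proves the branching process estimate. Section \ref{lower} contains the count of connected pairs and the reciprocal bound. Both theorems are deduced in Section \ref{proofs}, and Section \ref{conc} collects some remarks.

\section{Preliminaries}\label{pre}

From now on $G$ is a $d$-regular graph on $n$ vertices, $b=d-1\ge2$, and $x\wedge y=\min\{x,y\}$.

\subsection{Non-backtracking walks}
A \emph{walk} of length $\ell\ge1$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_\ell)$ in which consecutive vertices are adjacent and $\gamma_{i+1}\ne\gamma_{i-1}$ for $0<i<\ell$. It is a \emph{path} if its vertices are distinct, and a \emph{cycle} if $\gamma_0=\gamma_\ell$ is the only repetition. It is \emph{open} if all its edges are. Let $W_\ell$ be the set of walks of length $\ell$, with any starting vertex, so that
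$$|W_\ell|=nd\,b^{\ell-1}.$$
A uniform element of $W_\ell$ is the non-backtracking random walk run for $\ell$ steps from a uniform vertex.\footnote{The formal definition in \cite[Section 3.1]{N} starts the clock after the first step, which replaces $q_t$ by $q_{t+1}$. Since $q_1=0$, we have $\sum_{t\le L}tq_t\le2\sum_{t\le L}tq_{t+1}$, so that version of the hypothesis also implies \eqref{cond}.} We need two facts.
\begin{enumerate}
\item[(W1)] At most $q_t|W_t|$ elements of $W_t$ are cycles.
\item[(W2)] If $\gamma$ is uniform in $W_\ell$, $s\ge1$ and $0\le i\le\ell-s$, then $(\gamma_i,\dots,\gamma_{i+s})$ is uniform in $W_s$.
\end{enumerate}
The first follows from the definition of $q_t$. The second holds because every walk has exactly $b$ one-step extensions at each end.

\subsection{Comparison with a tree}

\begin{lemma}\label{tree}
Let $\eps\ge0$ and $p\le(1+\eps)/b$. For every vertex $v$ and every real $k>0$,
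$$\E\big[|\C(v)|\wedge k\big]\le 8\sqrt k+16\eps k .$$
\end{lemma}

\begin{proof}
The bound is trivial for $\eps>1$, so by monotonicity we may assume that $\eps\le1$ and $p=(1+\eps)/b$. Let $T\le\infty$ be the total size of a Galton--Watson tree with $\mathrm{Bin}(b,p)$ offspring. Fix a neighbor $u$ of $v$ and delete the edge $uv$. Then $\C(v)$ is contained in the union of the components of $u$ and $v$ in what remains. The size of each is stochastically dominated by $T$, since when it is explored every vertex has at most $b$ edges to undiscovered vertices. Hence $\E[|\C(v)|\wedge k]\le2\,\E[T\wedge k]$.

Put $m=1-\E e^{-T/k}$. Conditioning on the first generation gives
$$1-m=e^{-1/k}(1-pm)^b\ge(1-pm)^b-\frac1k .$$
By Bernoulli's inequality, $(1-pm)^{b/2}\ge1-(1+\eps)m/2\ge0$. Squaring, we get $(1-pm)^b\ge1-(1+\eps)m+m^2/4$. Therefore $m^2/4\le\eps m+1/k$, and so $m\le4\eps+2/\sqrt k$. Finally, $x\wedge1\le2(1-e^{-x})$ for $x\ge0$, whence $\E[T\wedge k]\le2km\le 4\sqrt k+8\eps k$.
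\end{proof}

\section{A lower bound on the largest component}\label{lower}

\subsection{Counting connected pairs}

\begin{lemma}\label{pairs}
Assume \eqref{condr}, and put $p=\big(1-\frac1{2r}\big)/b$ and $K=(64r)^2$. Let $X$ be the number of ordered pairs of vertices that lie in a common component of size less than $K$. Then $\E X\ge nr/4$.
\end{lemma}

\begin{proof}
Let $\gamma\in W_\ell$ with $1\le\ell\le r$. A \emph{detour} of $\gamma$ is a cycle $\sigma$ of some length $t\le2r$, together with integers $1\le s\le t$ and $0\le i\le\ell-s$, such that
$$(\sigma_0,\dots,\sigma_s)=(\gamma_i,\dots,\gamma_{i+s})$$
and the other $t-s$ edges of $\sigma$ are open and are not edges of $\gamma$. Let $U(\gamma)=\C(\gamma_0)\cup\dots\cup\C(\gamma_\ell)$. Call $\gamma$ \emph{good} if it has no detour and $|U(\gamma)|<K$. This event does not depend on the states of the edges of $\gamma$, because an open path from a vertex to $\gamma$ can be stopped when it first meets $\gamma$.

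\smallskip
\emph{Step 1: $X$ is at least the number of good open walks of length at most $r$.}
A good walk is a path, since otherwise a shortest segment with equal endpoints would be a detour with $s=t$. Suppose that two different good open walks $\gamma$ and $\gamma'$ have the same first vertex and the same last vertex. Follow $\gamma'$ from the vertex $\gamma_i$ at which they first part until it next meets $\gamma$, at $\gamma_j$ say. Then $j>i$, and this piece of $\gamma'$ is open and uses no edge of $\gamma$. Going from $\gamma_i$ to $\gamma_j$ along $\gamma$ and returning along the piece gives a detour of $\gamma$, a contradiction. So good open walks have distinct ordered pairs of endpoints. Each such pair lies in the component $U(\gamma)$, and is therefore counted by $X$.

\smallskip
\emph{Step 2: a uniform $\gamma\in W_\ell$, independent of $G_p$, is good with probability at least $1/2$.}
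By (W2) and $p\le1/b$, a given triple $(\sigma,s,i)$, with $\sigma$ a cycle of length $t$, is a detour with probability at most
$$\frac{p^{t-s}}{|W_s|}\le\frac{1}{b^{t-s}|W_s|}=\frac1{|W_t|}.$$
There are at most $q_t|W_t|$ choices of $\sigma$ by (W1), at most $t$ choices of $s$, and at most $r$ choices of $i$. Thus
$$\prob(\gamma\text{ has a detour})\le r\sum_{t=1}^{2r}t\,q_t\le\frac14 .$$
For each fixed $\gamma$, Markov's inequality and Lemma \ref{tree} with $\eps=0$ give
$$\prob\big(|U(\gamma)|\ge K\big)\le\frac1K\sum_{i=0}^{\ell}\E\big[|\C(\gamma_i)|\wedge K\big]\le\frac{16r}{\sqrt K}=\frac14 .$$
This completes Step 2.

\smallskip
Only paths can be good, and a path of length $\ell$ is open with probability $p^\ell$, independently of being good. The two steps now yield
$$\E X\ge\sum_{\ell=1}^r\frac12|W_\ell|\,p^\ell\ge\frac n2\sum_{\ell=1}^r\Big(1-\frac1{2r}\Big)^\ell\ge\frac{nr}4 . \qedhere$$
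\end{proof}

\subsection{From expectation to probability}
Let $N_k$ be the number of components of $G_p$ with at least $k$ vertices.

\begin{lemma}\label{many}
For every $p\in[0,1]$ and $k>0$ we have $\prob(|\C_1|<k)\cdot\E N_k\le1$.
\end{lemma}

\begin{proof}
For a vertex set $S$ with $|S|\ge k$, let $E_S$ be the event that $S$ is a component of $G_p$. Let $F_S$ be the event that, after $S$ is deleted from $G_p$, all components have fewer than $k$ vertices. The first event depends on the edges that meet $S$ and the second on the other edges, so they are independent. Also, $|\C_1|<k$ implies $F_S$. On $E_S\cap F_S$ the set $S$ is the only component of size at least $k$, so these intersections are disjoint as $S$ varies. Hence
$$1\ge\sum_S\prob(E_S)\prob(F_S)\ge\prob(|\C_1|<k)\sum_S\prob(E_S)=\prob(|\C_1|<k)\,\E N_k . \qedhere$$
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{single}}\label{proofs}

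\begin{proof}[Proof of Theorem \ref{single}]
By monotonicity we may take $p=\big(1-\frac1{2r}\big)/b$. Let $X$ and $K$ be as in Lemma \ref{pairs}, and put $k=(r/64)^2=2^{-12}r^2$. Separating the components of size less than $k$ from those with size in $[k,K)$, we have
$$X\le\sum_v\big(|\C(v)|\wedge k\big)+K^2N_k .$$
The left side has expectation at least $nr/4$ by Lemma \ref{pairs}. The sum over $v$ has expectation at most $8n\sqrt k=nr/8$ by Lemma \ref{tree}. Therefore
$$\E N_k\ge\frac{nr}{8K^2}=2^{-27}\frac{n}{r^3},$$
and Lemma \ref{many} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, put $k=An^{2/3}$. If $|\C_1|\ge k$, then $\sum_v(|\C(v)|\wedge k)\ge k^2$. Markov's inequality and Lemma \ref{tree} with $\eps=|\lambda|n^{-1/3}$ give
$$\prob(|\C_1|\ge k)\le\frac{n(8\sqrt k+16\eps k)}{k^2}=\frac8{A^{3/2}}+\frac{16|\lambda|}A .$$

For the lower bound, let $B<\infty$ be the supremum over $n$ of the expression in \eqref{cond}. Put $\alpha=2^7A^{-1/2}$ and $r=\lfloor\alpha n^{1/3}\rfloor$, and choose $A_0$ so that $\alpha\le1/(2+4B+2|\lambda|)$ for all $A\ge A_0$. If $r=0$, then $n^{2/3}/A<1\le|\C_1|$ and there is nothing to prove. Otherwise, the choice of $A_0$ ensures that
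$$2r\le n^{1/3},\qquad r\sum_{t=1}^{2r}t\,q_t\le\alpha B\le\frac14,\qquad|\lambda|n^{-1/3}\le\frac1{2r},$$
so Theorem \ref{single} applies. Since $r\ge\alpha n^{1/3}/2$, we have $2^{-12}r^2\ge n^{2/3}/A$. We conclude that
$$\prob\big(|\C_1|<n^{2/3}/A\big)\le2^{27}r^3/n\le2^{27}\alpha^3=2^{48}A^{-3/2}. \qedhere$$
\end{proof}

\section{Concluding remarks and open problems}\label{conc}

\begin{enumerate}
\item[1.] Return probabilities entered the proof only through (W1). Both theorems therefore remain true when $q_t$ is replaced by the fraction of walks in $W_t$ that are cycles. In this form the hypothesis is simply an upper bound on the numbers of cycles of length at most $n^{1/3}$.

\item[2.] On the complete graph $q_t\le1/(n-2)$, so \eqref{cond} holds. The argument thus includes a first moment proof that $|\C_1|$ has order $n^{2/3}$ in the scaling window of $G(n,p)$.

\item[3.] Under a different hypothesis, \cite{N} also treats values of $p$ above the window. We do not address that regime. Lemma \ref{many} is useful only when many large components are expected, which is not the case once a single component dominates.

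\item[4.] The lower tail bound $O(A^{-3/2})$ in Theorem \ref{main} is the reciprocal of our bound on $\E N_k$. Does \eqref{cond} imply a bound of the form $\exp(-cA^{3/2})$, as it would if $N_k$ were approximately Poisson?
\end{enumerate}

\end{document}
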